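\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\sU}{\mathcal U}
\newcommand{\sO}{\mathcal O}
\newcommand{\sB}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{questions}[prop]{Questions}

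\title[Sums of three cubes of algebraic integers]{The Brauer--Manin obstruction for sums of three cubes of algebraic integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and $a$ a nonzero integer of $K$. We determine when there is a Brauer--Manin obstruction to solving $x^3+y^3+z^3=a$ in integers of $K$. Transcendental classes never affect the answer, and there is no obstruction unless $a$ generates the cube of an ideal. In contrast with the case $K=\Q$, obstructions do occur: $1+\sqrt2$ is a sum of three cubes in every completion of $\Z[\sqrt2]$, but not in $\Z[\sqrt2]$.
\end{abstract}

\maketitle

\section{Introduction}

An integer congruent to $\pm4$ modulo $9$ is not a sum of three cubes, and Heath-Brown \cite{HB} conjectured that all other integers are. Large computations support this local-global principle (see \cite{BS}), but it remains open. One can ask the same question in the ring of integers $\sO$ of any number field $K$.

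Let $\sU$ be a scheme of finite type over $\sO$, with generic fibre $U$ and with points in all the completions $\sO_v$ (we put $\sO_v=K_v$ if $v$ is infinite). A family $(M_v)\in\prod_v\sU(\sO_v)$ that comes from $\sU(\sO)$ satisfies $\sum_v\inv_vB(M_v)=0$ for all $B\in\Br(U)$. If no family satisfies these relations, there is a \emph{Brauer--Manin obstruction} to the existence of an integral point \cite[\S1]{CTX}.

Cassels \cite{Cas} and Heath-Brown \cite{HB} found that cubic reciprocity restricts the solutions of $x^3+y^3+z^3=a$. Colliot-Th\'el\`ene and Wittenberg \cite[Th.~4.1]{CTW} proved that over $\Z$ there is nevertheless no Brauer--Manin obstruction to solving this equation, or the equation $x^3+y^3+2z^3=a$. They compute the Brauer groups with the help of tables of elliptic curves over $\Q$, and they point out that this step does not carry over to other number fields. Their method has since been applied to other cubic surfaces over $\Q$ by Uppal \cite{Upp} and by Lyczak, Mitankin and Uppal \cite{LMU}. The latter authors find obstructions for certain other diagonal forms. They also compute the algebraic Brauer group of diagonal affine cubic surfaces over number fields not containing $\sqrt{-3}$.

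Two difficulties appear when $K$ is arbitrary. The group $\Br(U)$ can contain transcendental classes of any order, since the geometric Brauer group is $(\Q/\Z)^2$. Moreover, classes must be evaluated over arbitrarily ramified $3$-adic fields. (For the projective surface, one such wildly ramified case is studied by Saito and Sato \cite[\S4]{SS}.)

In this article we settle the question for $x^3+y^3+z^3=a$ over all number fields (Theorem~\ref{thm:main}). If $\sqrt{-3}\notin K$, an obstruction can only come from one class $A$ of order $3$. If $\sqrt{-3}\in K$, it can only come from $A$ and two further Hilbert symbols. For every $K$ we list the $a$ for which $A$ obstructs. The list is not empty, so the theorem of \cite{CTW} and the local-global conjecture both become false over general number fields, already over $\Q(\sqrt2)$ and $\Q(\sqrt{-3})$. We also prove, for all $K$ and all nonzero $b\in\sO$, that there is no obstruction for $x^3+y^3+bz^3=a$ as soon as some prime not dividing $3b$ occurs in $a$ with an exponent prime to $3$.

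These results have three limits. They produce no solutions over $\Z$. When $\sqrt{-3}\in K$, the criterion is for some $a$ a finite computation of Hilbert symbols rather than a closed formula. For $b\neq1$, finitely many classes of $a$ modulo cubes remain undecided for each $K$ and $b$.

We do not compute $\Br(U)$. Instead we use the elliptic curves $x+y=s$, on which the evaluation of any class is a homomorphism up to a constant. Section~\ref{sec:field} sets this up and describes the classes of order $3$. Section~\ref{sec:local} contains the local study. The main theorem is stated and proved in Section~\ref{sec:global}, and Section~\ref{sec:examples} gives examples. Three ideas are taken from \cite{CTW}: restricting residues to the lines of the surface, descending to the complement of a plane cubic, and evaluating classes on a special fibre that is a cone.

\medskip
\emph{Notation.} We write $\omega$ for a primitive cube root of unity and put $\lambda=\omega-\omega^2$, so that $\lambda^2=-3$. We choose $\sqrt[3]g$ in the ground field whenever possible, so adjoining it gives an extension of degree $1$ or $3$. The symbol $(g,\kappa)$ is the cyclic algebra attached to an element $g$ and a character $\kappa$. If $\omega$ lies in the ground field, $(g,g')$ is the cubic symbol defined by $\omega$. Throughout,
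\[
p=x+y,\qquad q=y+z,\qquad r=x+z,\qquad w=x+y+z,
\]
so that $x^3+y^3+z^3=w^3-3pqr$.

\section{Over an arbitrary field}\label{sec:field}

Let $k$ be a field of characteristic $0$ and let $a,b\in k^*$. Let $U$ be the affine surface $x^3+y^3+bz^3=a$, let $X\subset\PP^3$ be its closure, and let $D=X\setminus U$. We take the flex $O=[1:-1:0]$ as origin of the plane cubic $D$. A bar denotes extension of scalars to an algebraic closure. The group $\Pic(\bar U)$ is free of rank $6$, and the invertible functions on $\bar U$ are constant.

By purity, $\Br(X)$ is the kernel of the residue map $\partial\colon\Br(U)\to H^1(D,\Q/\Z)$. In particular $\Br(\bar U)$ embeds in $H^1(\bar D,\Q/\Z)$. A class $B$ is constant on any line of $U$, so $\partial B$ vanishes at the point at infinity of that line, over its field of definition \cite[\S5.1]{CTW}. Applied to the line $x+y=0$, $z=\sqrt[3]{a/b}$, this shows that the character
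\[
\kappa_B=-(\partial B)(O)\in H^1(k,\Q/\Z)
\]
dies over $k(\sqrt[3]{a/b})$. Hence $3\kappa_B=0$, and $\kappa_B=0$ if $\omega\notin k$.

The class $B-(x,\kappa_B)$ extends to the henselisation of $X$ at $O$. We call $B$ \emph{normalised} if this extension vanishes at $O$. A normalised class vanishes on the above line. Let $W$ be the group of normalised classes, so that $\Br(U)=\Br(k)\oplus W$. Write $W=W_3\oplus W'$, where $W_3$ is the $3$-primary part. Multiplying the coordinates by $\gamma\in k^*$ replaces $a$ by $\gamma^3a$, and it changes the normalisation of $B$ by the constant $(\gamma,\kappa_B)$.

Suppose now that $b=1$, and put $\theta=\sqrt[3]a$. Write $k[\omega]$ for the \'etale algebra $k[T]/(T^2+T+1)$ and set
\[
A=\Cores_{k[\omega]/k}(y+\omega z,a),\qquad A_0=\Cores_{k[\omega]/k}(\omega,a)\in\Br(k).
\]
Up to sign and a constant, $A$ is the class of \cite[Prop.~2.1]{CTW}. If $\omega\in k$, then $A=((y+\omega z)/(y+\omega^2z),a)$, and we also set $A_q=(q,a)$ and $A_r=(r,a)$. The divisors of $y+\omega^iz$ and $r$ on $U$ are norms of lines, so $A$, $A_q$ and $A_r$ lie in $\Br(U)$. They are normalised. We have $\kappa_A=0$, while $\kappa_{A_q}=\kappa_{A_r}$ is the Kummer character of $a$. The functions
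\[
3p(x+\omega z)(y+\omega z)=(p+\omega z)^3-a,\qquad \omega^{-1}q(y+\omega z)(z+\omega y)=a-x^3
\]
are norms from the extension generated by $\theta$. It follows that
\begin{equation}\label{eq:sym}
A(y,x,z)=-A(x,y,z),\qquad A(x,z,y)=A_0-A(x,y,z).
\end{equation}

The algebraic Brauer group in the next statement is essentially known (see \cite[\S3.1]{LMU}). The main point is that no transcendental class has order $3$.

\begin{prop}\label{prop:order3}
Suppose that $a$ is not a cube in $k'=k(\omega,\sqrt[3]b)$. Then $W$ embeds in $\Br(U_{k'})$. If $b=1$, the algebraic classes in $W$ are exactly those killed by $3$. A basis of $W[3]$ is then $A$ if $\omega\notin k$, and $A,A_q,A_r$ if $\omega\in k$.
\end{prop}

\begin{proof}
Assume first that $b=1$ and $\omega\in k$. Let $\eta$ be multiplication by $\omega$ on $U$. Division by $\theta$ identifies $\bar U$ with the surface $x^3+y^3+z^3=1$, whose lines are defined over $k$. So the Galois group acts on $\Pic(\bar U)$ through $\langle\eta\rangle$. The quotient $\bar U/\eta=\PP^2\setminus\bar D$ has finite Picard group, so $1+\eta+\eta^2=0$ on $\Pic(\bar U)$. Thus $\Pic(\bar U)\simeq\Z[\omega]^3$ has no nonzero invariants, and
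\[
H^1(k,\Pic(\bar U))\simeq\Pic(\bar U)/(\eta-1)\simeq(\Z/3)^3.
\]
The algebraic classes of $W$ embed in this group, which maps by restriction to $\Pic(\bar D)/\sO(1)$. Up to a common sign, the images of $A_q$, $A_r$ and $A$ are the divisors
\begin{equation}\label{eq:flexes}
[0:-1:1],\qquad[-1:0:1],\qquad[0:-\omega:1]-[0:-\omega^2:1].
\end{equation}
These are independent over $\Z/3$: the first has degree $1$, and the difference of the first two forms with the third a basis of $\Pic(\bar D)[3]$. So $A,A_q,A_r$ is a basis of the algebraic classes.

A class in $W[3]$ lifts to $H^2(U,\mu_3)$ and so gives a Galois invariant $h\in H=H^2(\bar U,\mu_3)$. We must show that $h\in P=\Pic(\bar U)/3$. Some element of the Galois group acts on $H$ as $\eta\gamma^{-1}$, where $\gamma$ comes from the Galois action for $a=1$. The operator $\gamma$ commutes with $\eta$. It is trivial on $P$, and also on $H/P\subset H^1(\bar D,\Z/3)$ because the flexes are rational. From $\eta h=\gamma h$ we get $(\eta-1)^2h=(\gamma-1)^2h=0$.

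By Pham's theorem (\cite{Pham}, \cite[\S9]{Mil}), the complex surface $x^3+y^3+z^3=1$ retracts equivariantly onto the join of three copies of $\mu_3$. Hence the $\eta$-module $H$ is the third tensor power of $\F_3[\eta]/(\eta-1)^2$. Its Jordan blocks have sizes $3,3,2$, so the kernel of $(\eta-1)^2$ has dimension $6$. This kernel contains $P$ and therefore equals $P$.

In general, the kernel of $W\to\Br(U_{k'})$ is algebraic. It is zero by inflation and restriction, since $\Pic(\bar U)$ has no nonzero invariants over $k'$. If $b=1$ and $\omega\notin k$, conjugation in $k'/k$ fixes $A$ and changes the signs of $A_q$ and $A_r$. This gives the remaining case.
\end{proof}

For $s\in k^*$ with $s^3\neq4a$, the plane $x+y=s$ cuts $X$ in the elliptic curve
\[
E_s\colon\quad 3s(x-y)^2=4a-s^3-4bz^3.
\]
Its only point at infinity is its origin $O$.

\begin{lem}\label{lem:hom}
For $B\in W$ there is a homomorphism $h_B\colon E_s(k)\to\Br(k)$, compatible with norms from finite extensions, such that $B(M)=(3s/b,\kappa_B)+h_B(M)$ for all $M\neq O$.
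\end{lem}

\begin{proof}
In the henselian local field of $E_s$ at $O$, the function $x$ is $3s/b$ times a cube. So $B$ extends to $\Br(E_s)$, with value $(3s/b,\kappa_B)$ at $O$. Its evaluation on zero-cycles factors through $\Pic(E_s)$.
\end{proof}

\begin{lem}\label{lem:prime3}
Let $B\in W'$ and $M=(x,y,z)\in U(k)$. If $z=0$ or $x^3+y^3=0$, then $B(M)=0$. If $x^3+y^3\neq0$, put $F=k[\zeta]/(x^3+y^3+b\zeta^3)$. Then
\[
3B(M)=\Cores_{F/k}\bigl(b(z-\zeta)^3/a,\ \psi\bigr)
\]
for some $\psi\in H^1(F,\Q/\Z)$ of order prime to $3$. If $b=1$, the group $W'$ is stable under permutations of the coordinates.
\end{lem}

\begin{proof}
Let $\pi\colon U\to V=\PP^2\setminus D$ be the natural triple cover. The class $3B-\pi^*\pi_*B$ has no residue along $D$, as in \cite[\S5.1]{CTW}. The group $\Br(X)/\Br(k)$ is $3$-primary, since $X$ becomes rational over $k(\sqrt[3]a,\sqrt[3]b)$. So $B$ comes from a class on $V$ of order prime to $3$, which we again call $B$.

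This class is constant on each rational flex tangent. It vanishes on the tangent $x+y=0$, because it does so over $k(\sqrt[3]{a/b})$. Two flex tangents meet in $V$, so it vanishes on all of them. This proves the last assertion and settles the case $x^3+y^3=0$.

Otherwise, restrict $B$ to the line through $\pi(M)$ and $[0:0:1]$. It vanishes at the latter point. Its residue $\psi\in H^1(F,\Q/\Z)$ has corestriction zero, and Faddeev's exact sequence gives $B(M)=\Cores_{F/k}(z-\zeta,\psi)$. The formula follows. If $z=0$, the first entry in the formula lies in $k^*$, so $B(M)=0$.
\end{proof}

\begin{lem}\label{lem:trans}
Suppose that $b=1$, that $\omega\in k$ and that $a$ is not a cube. Put $L=k(\theta)$ and $u(x,y,z)=(x,y,\omega z)$. Let $N\subset W_3$ be a $u$-stable subgroup with $3N\neq0$. Then $A_q-A_r\in(1-u)N$. Moreover $\omega$ is a cube in $L$, and some $B\in N$ becomes equal over $L$ to
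\[
\sB=\Bigl(\frac{x-\theta}{\lambda\theta},\,g\Bigr),\qquad\text{where } g=\frac{y+\omega z}{y+\omega^2z}.
\]
\end{lem}

\begin{proof}
By Proposition~\ref{prop:order3}, the image of $N$ in $H^1(\bar D,\Q_3/\Z_3)$ is nonzero, so it contains a nonzero $u$-invariant element. Since $1-u$ has degree $3$ on $D$, the invariants form a group of order $3$. It is generated by the Kummer class of $g$. Choose $B\in N$ with the same geometric residue as $\sB$.

The class $(1-u)B$ is algebraic and has $\kappa=0$, so it equals $iA+j(A_q-A_r)$ for some $i,j$. We have $uA=A$ and $(1-u)A_q=A=-(1-u)A_r$. Hence $(1-u)^2B=-jA$. On the other hand $(1+u+u^2)B=0$, because $U/u=\Aff^2$. So $(1-u)^2B=-3uB$, which is nonzero because $B$ is transcendental. Thus $j\neq0$, and both $A$ and $A_q-A_r$ lie in $(1-u)N$.

Over $L$, the residues $\partial B$ and $\partial\sB$ agree geometrically and vanish at $O$, so they are equal. The first also vanishes at the flex $[-1:0:1]$, where $g=\omega^{-1}$. Hence $\omega$ is a cube in $L$.

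We may now take $\theta=1$. On $U_L$, the class $\sB$ can ramify only along the lines $x=\omega^i$, $y+\omega^jz=0$. If $i=0\neq j$, the relation $x^3-1=-(y^3+z^3)$ shows that its residue is a sixth root of unity times $z^{\pm3}$. On the other lines the residue is a sixth root of unity. All these are cubes. So $B-\sB\in\Br(X_L)=\Br(L)$. As $g(O)=1$, both classes are normalised, and they coincide.
\end{proof}

\section{Over the local fields}\label{sec:local}

Let $k$ be a finite extension of $\Q_\ell$, with ring of integers $R$, maximal ideal $\m=(\varpi)$ and residue field $\F$. We extend its normalised valuation $v$ to $\bar k$ and identify $\Br(k)$ with $\Q/\Z$. Let $a,b\in R$ be nonzero and let $\sU$ be the $R$-scheme $x^3+y^3+bz^3=a$. \emph{We assume that $\sU(R)\neq\emptyset$.}

Put $\Gamma=\Hom(W_3,\Q/\Z)$, a pro-$3$ group, and let $\ev\colon\sU(R)\to\Gamma$ be the evaluation map. Two points of $\sU(R)$ are \emph{equivalent} if every algebraic class takes the same value at both. A point $M\in\sU(R)$ is
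\begin{itemize}
\item \emph{neutral} if $B(M)=0$ for all $B\in W'$;
\item \emph{special} if there is $g\in k^*$ with $B(M)=(g,\kappa_B)$ for all $B\in W$;
\item \emph{saturated} if every element of $\ev(M)+3\Gamma$ is the image of a neutral point of $\sU(R)$.
\end{itemize}
These notions are preserved when the coordinates are multiplied by $\varpi$ and $a$ by $\varpi^3$. We may therefore often assume that a given point is \emph{primitive}, that is, has a unit coordinate. If $b=1$, permutations of the coordinates preserve equivalence, neutrality and saturation.

We shall twice use the following consequence of Lang's theorem (see the proof of \cite[Lemme~4.4]{CTW}). Let $E$ be an elliptic curve over $\F$. For a geometrically connected \'etale cyclic cover of $E$ that splits at the origin, the Frobenius map from $E(\F)$ to the group of the cover is a surjective homomorphism.

\subsection{Residue characteristic other than $3$}

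\begin{prop}\label{prop:tame}
Suppose that $\ell\neq3$.

\textup{(i)} There is a neutral point.

\textup{(ii)} If $v(b)=0$ and $3\nmid v(a)$, then $\ev$ maps the set of neutral points onto $\Gamma$.

\textup{(iii)} If $b=1$, $3\mid v(a)$ and $a$ is not a cube, then $A$ vanishes on $\sU(R)$ and every point is equivalent to a special point.
\end{prop}

\begin{proof}
We begin with the case of good reduction.

\smallskip
$(*)$ \emph{Let $a,b$ be units and let $B\in W$ have order prime to $\ell$. Then $B$ vanishes on $\sU(R)$, and $B(M)=(x,\kappa_B)$ for every $M\in U(k)$ that reduces to $O$.}
\smallskip

Indeed, $\sU_{\bar\F}$ has constant units and torsion-free Picard group. So the residue of $B$ along $\sU_\F$ is a constant $\xi$, and $B-(\varpi,\xi)$ extends to $\sU$. By purity, $B-(\varpi,\xi)-(x,\kappa_B)$ extends to the henselisation of the projective model at the reduction of $O$. That ring has trivial Brauer group. As $B$ is normalised, $\xi=0$, which proves $(*)$.

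(i) By Lemma~\ref{lem:prime3} we are done if $a/b$ is the cube of a unit, or if $x^3+y^3=a$ is soluble in $R$. By Hensel's lemma, the latter holds if $v(a)>0$ or $v(b)>0$. By the Hasse bound it also holds if $\#\F\neq4,7$. In the remaining cases $(*)$ applies, so by Lemma~\ref{lem:hom} it suffices to find an integral point of order prime to $\ell$ on some $E_s$.

If $\#\F=7$, then $a\equiv\pm3$ and $b\equiv\pm1,\pm2$. So $2x^3+bz^3=a$ is soluble in units, and $(x,x,z)$ has order $2$. If $\#\F=4$, then $s=x+y$ is a unit at any integral point. The curve $E_s$ has good supersingular reduction, so the reduction of the point lifts to a point of odd order.

(ii) The smooth locus $S$ of $\sU_\F$ is the punctured cone over the reduction $D_\F$ of $D$. A class $B\in W_3$ has a residue $\xi_B\in H^1(S,\Q_3/\Z_3)$, and its value at a primitive point is the value of $\xi_B$ at the reduction (compare \cite[Lemme~4.2]{CTW}). So $\ev$ induces a map $S(\F)\to\Gamma$.

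If $B\neq0$, then $\xi_B$ is geometrically nonzero. To see this we may assume that $3B=0$ and pass to the unramified extension $k(\omega,\sqrt[3]b)$. By Proposition~\ref{prop:order3}, $B=(g,a)$ is then a nontrivial combination of $A,A_q,A_r$, and $\xi_B$ is the class of $g^{\pm v(a)}$. The divisor of $g$ on $S$ is three times the corresponding combination of the divisors \eqref{eq:flexes}. This combination is nonzero in $\Pic(S_{\bar\F})=\Pic(D_{\bar\F})/\sO(1)$, so $g$ is not a cube.

The surface $S$ is the complement of a section in a line bundle over $D_\F$. The residues of the $\xi_B$ along this section define a homomorphism $\iota\colon\F^*\to\Gamma$ with $\ev(\gamma m)=\ev(m)+\iota(\gamma)$ for $m\in S(\F)$ and $\gamma\in\F^*$. If $B$ is orthogonal to $\iota(\F^*)$, then $\xi_B$ comes from $D_\F$. By Lang's theorem, the induced map $D_\F(\F)\to\Gamma/\iota(\F^*)$ is a translate of a surjective homomorphism. Hence every element of $\Gamma$ is $\ev(m)$ for some $m$ lying over a point $P\in D_\F(\F)$ of $3$-power order.

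If $P=O$, lift $m$ to a point with $z=0$. Otherwise, lift the value of $x+y$ at $m$ to a unit $s$. Then $E_s$ has good reduction, isomorphic to $D_\F$ by projection, and $m$ lifts to a point of $3$-power order on $E_s$. In both cases the lift is neutral, by Lemmas~\ref{lem:prime3} and~\ref{lem:hom}.

(iii) Here $\omega\in k$ and $k(\theta)/k$ is unramified. At a primitive point, $y$ or $z$ is a unit, since $a$ is not a cube. So at most one of the three numbers $y+\omega^iz$ lies in $\m$. Their product $a-x^3$ is a norm from $k(\theta)$, so all three have valuation divisible by $3$. Thus $A$, $A_q$ and likewise $A_r$ vanish at all primitive points.

It remains to find a primitive special point. If $v(a)=0$, use (i) and $(*)$. If $v(a)>0$, the point $(1,y,0)$ with $y^3=a-1$ and $y\equiv-1$ is neutral. It is special by $(*)$, applied after dividing the coordinates by $\varpi^{v(a)/3}$.
\end{proof}

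\subsection{Residue characteristic $3$: the algebraic classes}

For the rest of this section $\ell=3$ and $e=v(3)$. Over $\bar k$, the curve $E_s$ has the model with good reduction
\begin{equation}\label{eq:model}
Y^2=Z^3-\sqrt3\,Z^2+Z,\qquad\text{where } Y^2=\frac{s(x-y)^2}{\sqrt3\,(4a-s^3)}.
\end{equation}
For $b=1$, we call a point of $\sU(R)$ \emph{good} unless its primitive multiple satisfies both $x\equiv y\equiv z\bmod\m$ and $v(x^3+y^3+z^3)\geq3e/2$.

\begin{lem}\label{lem:good}
If $b=1$, good points exist and are neutral. If some point is not good, then $3\mid e$. For every $b$ there is a neutral point.
\end{lem}

\begin{proof}
Let $b=1$ and let $M$ be primitive. Suppose that $v(a)<3e/2$. In the notation of Lemma~\ref{lem:prime3}, the element $\xi=z-\zeta$ satisfies $\xi^3+3z\zeta\xi=a$. So in each factor of $F$ we have $v(\xi)<e/2$, and $\xi^3/a$ is a principal unit. Thus $M$ is neutral.

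Suppose that $v(a)\geq3e/2$, so that $w\in\m$. If $M$ is not good, then $pqr$ is a unit and $3v(w)=e$. If $M$ is good, then $s=x+y$ and $x-y$ are units after a permutation. So $M$ lies in the kernel of reduction of \eqref{eq:model}, a pro-$3$ group, and it is neutral by Lemma~\ref{lem:hom}.

If $v(a)>e$ and $b=\gamma^3+3b'$ with $\gamma\in R^*$ and $b'\in R$, Hensel's lemma gives a point $(1,-1-\gamma z,z)$ with $z\in\m$. For $b=1$ this proves that good points exist.

For general $b$, a point is neutral if $(x,y,\sqrt[3]b\,z)$ is good over $k(\sqrt[3]b)$. Suppose this fails for some point. If $v(a)>3e/2$, then $a-1$ is a cube and there is a point with $z=0$. Otherwise $v(a)=3e/2$ and $bz^3$ is a unit. Then $b$ is a unit and a cube modulo $3$, and the point constructed above is neutral.
\end{proof}

\emph{From now on in this section, $b=1$ and $a$ is not a cube in $k$.} For a finite extension $k'/k$, with normalised valuation $v'$, the \emph{depth} of $g\in k'^*$ is
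\[
\delta_{k'}(g)=\sup_{c\in k'^*}v(g/c^3-1).
\]
We recall the standard facts (see \cite[Ch.~I, III]{FV}, \cite[Ch.~V, XIV, XV]{Ser}). A non-cube has depth in $[0,3e/2]$, and depth $0$ exactly when $3\nmid v'(g)$. If $0<v(\xi)<3e/2$, then $1+\xi$ has depth $v(\xi)$ exactly when $3\nmid v'(\xi)$. Depth is unchanged by quadratic extensions. If $\omega\in k'$, depth $3e/2$ corresponds to the unramified cubic extension, and for positive $i\in v(k'^*)$ we have
\begin{equation}\label{eq:conductor}
(1+\xi,g)=0\ \text{ for all $\xi\in k'$ with } v(\xi)\geq i\quad\Longleftrightarrow\quad i+\delta_{k'}(g)>3e/2.
\end{equation}

Put
\[
n=e-\delta_k(a),\qquad\beta=e/2+n\geq0.
\]
Note that $n=0$ implies $3\nmid e$. Let $\chi=(\,\cdot\,,a)$ be the Hilbert symbol on $k(\omega)^*$. If $\beta=0$, it is unramified. If $\beta>0$, then $\chi(1+\xi)$ vanishes for $v(\xi)>\beta$ and is a nonzero additive function of $\xi$ for $v(\xi)\geq\beta$.

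We use the coordinates $w$, $q$ and $\rho=z/q$, in which the equation of $U$ reads
\begin{equation}\label{eq:tau}
\tau(w)=pqr=wq(w-q)+q^3\rho(1-\rho),\qquad\text{where }\tau(w)=(w^3-a)/3.
\end{equation}
At an integral point,
\begin{equation}\label{eq:bound}
0\leq v(pqr)\leq v(a)-n.
\end{equation}

When $3\mid v(a)$ we write $v(a)=3\nu$ and fix $c$ realising the depth of $a$. Thus $v(c)=\nu$ and $v(\tau(c))=3\nu-n$. For $\rho\in k$ with $\max(0,n/2)<v(\rho)\leq\nu$, we define a point $M_\rho$ by $w=c$ and $q=c\xi/\rho$. Here $\xi\equiv1$ is the root given by Hensel's lemma of
\[
\xi(\xi-1)\bigl((1-\rho)\xi-\rho\bigr)=\rho^2\tau(c)/c^3.
\]
The point $M_\rho$ is integral. It is good, being proportional to a vector congruent to $(1,-1,0)$.

The value of $A$ at a point depends only on $\rho$, and we denote it by $\alpha(\rho)$. We have $\alpha(0)=0$, $\alpha(1)=A_0$ and $\alpha(1/2)=-A_0$.

\begin{lem}\label{lem:alpha}
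If $n<0$, then $\alpha$ vanishes on $R$. If $n\geq0$, there is a nonzero character $\psi$ of $\m^n/\m^{n+1}$ with $\alpha(\rho+h)=\alpha(\rho)+\psi(h)$ for all $\rho\in R$ and $h\in\m^n$. If $n=0$ and $a/c^3=1-3\tau_0$, then $\psi(h)=\pm\frac13\Tr_{\F/\F_3}(\tau_0h)$.
\end{lem}

\begin{proof}
We have $\alpha=\pm\chi\circ\phi$, where $\phi(\rho)=(1+(\omega-1)\rho)/(1+(\omega^2-1)\rho)$. For $\rho,h\in R$ we have $\phi(\rho+h)/\phi(\rho)=1+\lambda h\varepsilon$ with $\varepsilon$ a principal unit. The first two assertions follow, with $\psi(h)=\pm\chi(1+\lambda h)$. To see that $\psi\neq0$ when $\omega\notin k$, note that $k(\omega)=k\oplus\lambda k$ and that $\chi$ is then trivial on $k^*$.

For the last assertion we may take $c=1$. If $\Tr(\tau_0h)=0$, then
\[
\frac{1+\lambda ha}{1+\lambda h}=1+\frac{\lambda^3\tau_0h}{1+\lambda h}
\]
is a cube, because $(1+\lambda T)^3=1+\lambda^3(T^3-T-\lambda T^2)$. For $h\neq0$, the Steinberg relation then gives $0=(1+\lambda ha,-\lambda ha)=(1+\lambda h,a)$. This determines the kernel of $\psi$.
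\end{proof}

The following two situations will turn out to be exceptional:
\begin{itemize}
\item[(E1)] $\F=\F_9$, $v(a)=0$ and $n=0$;
\item[(E2)] $\F=\F_3$, $v(a)=3$, $n=1$, and either $k=\Q_3(\sqrt{-3})$ or $e\in\{6,9,12,\dots\}$.
\end{itemize}

\begin{prop}\label{prop:A}
The set of values of $A$ on $\sU(R)$ is $\{0\}$ if $n<0$. It is $\{\pm\frac13\}$ if $A_0=0$ and \textup{(E1)} or \textup{(E2)} holds. In all other cases it is $\frac13\Z/\Z$. Each value is taken at a good point.
\end{prop}

\begin{proof}
After a permutation, any point has $v(q)\leq\min(v(p),v(r))$, and then $\rho\in R$. So the case $n<0$ follows from Lemma~\ref{lem:alpha} and \eqref{eq:sym}. If $A_0\neq0$, then by \eqref{eq:sym} the permutations of one good point give all three values. We assume from now on that $n\geq0$ and $A_0=0$.

\smallskip
\emph{Case 1: $n=0$.} Since $3\nmid e$, all points are good. Consider first the equation with right-hand side $a/c^3=1-3\tau_0$. At an integral point we have $v(w-1)>e/3$, so the reduction lies on the smooth affine curve
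\[
pqr=\tau_0,\qquad p+q+r=2
\]
over $\F$. Conversely, every $\F$-point of this curve lifts, with $w=1$. Its projective closure $C$ is an elliptic curve with origin $O$, and the three points at infinity form a subgroup. On $C$ we have $z=1-p$ and
\[
\tau_0z/q+\tau_0z/r=p^3-p.
\]
The two terms on the left each have a single pole, of order $3$, and these poles are distinct. So the cover $T^3-T=\tau_0z/q$ is \'etale. It splits at $O$. It is geometrically connected, since no function on $C_{\bar\F}$ has degree $1$.

By Lemma~\ref{lem:alpha} and Lang's theorem, $A$ is therefore given by a surjective homomorphism $C(\F)\to\frac13\Z/\Z$. At the point at infinity where $y=0$ its value is $\psi(1)=A_0=0$, so its kernel contains all three points at infinity. Hence $9$ divides $\#C(\F)$, both nonzero values occur at integral points, and $0$ is missed exactly when $\#C(\F)=9$. By the Hasse bound, this happens exactly when $\F=\F_9$.

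This settles the case $\nu=0$. If $\nu>0$, multiplication by $c$ gives the nonzero values, and $A(M_\varpi)=0$.

\smallskip
\emph{Case 2: $2n>e$.} Take a good point, which we may assume primitive, with $x$ a unit. By \eqref{eq:bound} we have $w\in\m$, so $q$ is a unit. Replacing $(y,z)$ by $(y-h,z+h)$ with $h\in\m^n$ changes $y^3+z^3$ by an element of valuation $>3e/2$. We can compensate by changing $x$ within its class modulo $\m$. The new points are good, and they give all three values by Lemma~\ref{lem:alpha}.

In the remaining cases $0<2n\leq e$. So $\delta_k(a)>0$, and $v(a)=3\nu\geq n$.

\smallskip
\emph{Case 3: $3\nu<2n$.} Again take a good point, primitive and with $q$ a unit. As $3\nu<e$, we have $v(w)=\nu$. Change $\rho$ by an element of $\m^n$. This creates an error of valuation $\geq n$ in \eqref{eq:tau}. As a polynomial in $q$, the right-hand side has first derivative of valuation $\nu$ and second derivative of valuation $\geq\nu$. Since $3(n-\nu)>n$, Hensel's lemma removes the error by a change of $q$ in $\m^{n-\nu}$. So all three values occur at good points.

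\smallskip
\emph{Case 4: $3\nu\geq2n$.} If $n\geq3$, the points $M_\rho$ with $v(\rho)=\lfloor n/2\rfloor+1<n$ give all values.

If $n=2$, divide $a$ by $\varpi^{3(\nu-1)}$. Then $v(\tau(c))=1$, so \eqref{eq:tau} has a solution with $w=c$, $q=1$ and $\rho\in\m$. Case~3 now applies.

If $n=1$, the $M_\rho$ with $v(\rho)=1$ give both nonzero values. They also give $0$ if $\F\neq\F_3$. If $\nu\geq2$, then $A(M_{\varpi^2})=0$.

\smallskip
\emph{Case 5: $n=\nu=1$ and $\F=\F_3$.} It remains to decide whether $0$ is a value. Here $e\geq2$, and $e\not\equiv1\bmod3$ because $\delta_k(a)=e-1$. All points are good and primitive, with $w\in\m$. Suppose that $A(M)=0$. Then $A$ vanishes at every permutation of $M$.

If $x\equiv y\equiv z\bmod\m$, then Lemma~\ref{lem:alpha} at $\rho=1/2$ shows that these congruences hold modulo $\m^2$. So $w\in\m^2$ and $pqr$ is a unit, and $v(a)=3$ forces $e=3$.

Otherwise we may assume that $z\in\m$ and that $x,y$ are units. Lemma~\ref{lem:alpha} gives $z\in\m^2$, and $v(a)=3$ forces $v(p)=1$. Thus $v(w^3-a)=e+1$, while $v(c^3-a)=e+2$. Since $w^3-c^3\equiv(w-c)^3\bmod\m^{e+3}$, we get $e\equiv2\bmod3$. Moreover $k\neq\Q_3(\sqrt{-3})$. Indeed, in that field the cubes of units are $\pm1$ modulo $9$, which would give $v(a)\geq4$.

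So $0$ is not a value under (E2). We now show that it is a value in the other cases.

Suppose that $e\equiv2\bmod3$ and $k\neq\Q_3(\sqrt{-3})$. Take $w=c+h$ with $v(h)=(e+1)/3$, so that $\tau(w)\equiv h^3/3\bmod\m^2$. We can arrange that $\tau(w)+w\in\m^2$. If $e\geq5$, it suffices to choose the sign of $h$. If $e=2$, then $k=\Q_3(\sqrt3)$ and $h=c$ works. Now \eqref{eq:tau} has a solution with $q=1$ and $\rho\in\m^2$, at which $A=0$.

Suppose finally that $e=3$. Write $a=c^3(1+\xi)$ with $\xi\equiv\pm c^2\bmod3$. The uniformiser $c$ satisfies an equation $c^3=3(\gamma_0+\gamma_1c+\gamma_2c^2)$ with $\gamma_i\in\Z_3$, and
\[
N_{k/\Q_3}(1+\xi)\equiv1+\Tr_{k/\Q_3}(\xi)\equiv1\pm6\gamma_1\bmod9.
\]
The class $A_0$ is the cyclic algebra attached to $a$ and a cubic character of conductor $9$. So $A_0=0$ means that $N_{k/\Q_3}(a)\in\pm3^\Z(1+9\Z_3)$, that is, $3\mid\gamma_1$. After a change of sign we thus have $a/3\equiv1\bmod\m^2$. The equation $h+h^2+h^3/3=a/3-1$ then has a root $h\in\m^2$, and $A$ vanishes at the point $(1,1,1+h)$ by \eqref{eq:sym}.
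\end{proof}

\begin{lem}\label{lem:qr}
Suppose that $\omega\in k$. The pair $(A_q,A_r)$ takes all nine values on each of the following sets:

\textup{(i)} if $n>0$, the good points at which $A$ takes any given one of its values;

\textup{(ii)} if $n<0$, $\beta\geq2$ and $\nu\geq1$, the points $M_\rho$ with $v(\rho)=1$;

\textup{(iii)} if $n<0$, $\beta=1$ and $\nu\geq2$, the points $M_\rho$ with $v(\rho)\in\{1,2\}$.
\end{lem}

\begin{proof}
(i) By \eqref{eq:sym}, permutations of the coordinates permute the fibres of $A$. So we may start from a good primitive point with $w\in\m$ and with $q$ and $r$ units. Change $q$ and $r$ by arbitrary elements of $\m^\beta$. The derivative of $(r-z)^3+(q-z)^3+z^3$ with respect to $z$ has valuation $e$, and $2\beta>e$. So we can restore the equation by changing $z$ by an element of $\m^\beta$. The point stays good, and $A$ is unchanged because $\beta>n$. The values $\chi(q)$ and $\chi(r)$ change arbitrarily.

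(ii), (iii) At $M_\rho$ we have $q=c\xi/\rho$ and $-r/q=1-\rho-\rho/\xi$, where $\xi\in1+\rho R[[\rho]]$. Varying $\rho$ in its class modulo $\m^\beta$ gives $\chi(r/q)$ any value. Multiplying $\rho$ by an element of $1+\m^\beta$ then preserves $\chi(r/q)$ and gives $\chi(q)$ any value.
\end{proof}

\subsection{Residue characteristic $3$: the transcendental classes}

We keep the same notation and put $L=k(\theta)$.

\begin{lem}\label{lem:sat}
Let $M$ be a good point, let $s=x+y$, and suppose that $s^3\neq4a$. Then $M$ is saturated in each of the following cases:

\textup{(i)} $\omega\in k$ and $A_q(M)\neq A_r(M)$;

\textup{(ii)} $n>0$ and $v(s)=0$;

\textup{(iii)} $\omega\in k$ and $\delta_L(s/\theta)<(e-v(s))/2$.
\end{lem}

\begin{proof}
Let $\Sigma\subset E_s(\bar k)$ consist of $O$ and the non-integral points, which are those with $v(x-y)<0$. By \eqref{eq:bound} we have $v(s)\leq v(a)+e/2$, hence $v(s)\leq v(4a-s^3)+e/2$. So $\Sigma$ is a step in the filtration of the kernel of reduction of \eqref{eq:model}. In particular it is a $u$-stable subgroup, and $\Sigma(k)$ is a pro-$3$ group.

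Let $H\subset E_s(k)$ be a closed pro-$3$ subgroup with $M+H\subset\sU(R)$, and put
\[
N=\{B\in W_3: h_B(H)=0\}.
\]
The points of $M+H$ are neutral. By Lemma~\ref{lem:hom} and Pontryagin duality, $M$ is saturated if $3N=0$.

(i) Let $M'$ be the pro-$3$ component of $M$ and take $H=\Z_3[u](1-u)M'$. Every point of $M+H$ generates the same closed $u$-stable subgroup as $M$, so it lies outside $\Sigma$. For $B\in(1-u)N$ we have $h_B(M)=0$. So $A_q-A_r\notin(1-u)N$, and Lemma~\ref{lem:trans} gives $3N=0$.

For (ii) and (iii) take $H=\Sigma(k)$ and suppose that $3N\neq0$. Taking norms, we see that $h_B$ vanishes on $\Sigma(k')$ for every $B\in N$ and every finite extension $k'/k$. For $t\in k'^*$ with $2v(t)>e+v(s)$, define $T_t\in E_s(k')$ by $z=ty$ and $y=-3s\xi/t^3$, where $\xi\equiv1$ is a root of
\[
\xi^2-\xi^3+\frac{t^3}3\,\xi+\frac{t^6(s^3-a)}{27s^3}=0.
\]
At this point $v(z)<0$ and $v(y)<-e/2$, so $T_t\in\Sigma(k')$.

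(ii) By Lemma~\ref{lem:trans} over $k'=k(\omega)$, the class $A_q-A_r$ vanishes at every $T_t$. But at $T_t$ we have
\[
-r/q=(1-t-s/y)/(1+t)=1-2t+(\text{terms of valuation}>v(t)).
\]
Since $\beta>e/2$ we may take $v(t)=\beta$, and then $\chi(r/q)\neq0$ for suitable $t$. This is a contradiction.

(iii) By Lemma~\ref{lem:trans}, the class $\sB$ vanishes at every $T_t$ with $t\in L$, and $\omega=\zeta^3$ for some $\zeta\in L$. Let $G\subset L^*$ be the subgroup of elements of depth $>e/2$. The identity $(1-\omega)/(1-\zeta)^3=1+3\zeta/(1-\zeta)^2$ shows that $\lambda$ and $3$ lie in $G$. At $T_t$ we have
\[
3sy^2(1-s/y)=-z^3\bigl(1+(s/z)^3-(\theta/z)^3\bigr),
\]
and the last factor is a unit and a cube modulo $3$. So $x-\theta$, $y$ and $s$ have the same class in $L^*/G$.

The element $g=(1+\omega t)/(1+\omega^2t)$ runs through all $g\neq1$ with $v(g-1)>e+v(s)/2$. By \eqref{eq:conductor} it is orthogonal to $G$, so $0=\sB(T_t)=(s/\theta,g)$. By \eqref{eq:conductor} again, this contradicts the hypothesis on $\delta_L(s/\theta)$.
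\end{proof}

\begin{prop}\label{prop:wild}
Every point of $\sU(R)$ is equivalent to a good point that is special or saturated.
\end{prop}

\begin{proof}
We first show that a primitive point $M$ that is not good is equivalent to a good point. If $\omega\notin k$, this follows from Proposition~\ref{prop:A}. If $\omega\in k$, then $6\mid e$ by Lemma~\ref{lem:good}, so $n\neq0$ and $v(a)\geq9$. For $\beta>0$ we apply Lemma~\ref{lem:qr}. For $\beta=0$, note that $q$ and $r$ are units both at $M$ and at $M_c$, so these points are equivalent.

So let $M$ be good and primitive. The equivalence classes and the set of good points are open. Whenever we apply Lemma~\ref{lem:sat}, we may therefore assume that $p^3,q^3,r^3\neq4a$. One of $p,q,r$ is a unit, so Lemma~\ref{lem:sat}(ii) settles the case $n>0$. If $3W_3=0$, there is nothing to prove.

Assume then that $n\leq0$ and $3W_3\neq0$. By Lemma~\ref{lem:trans}, $\omega$ is a cube in $k(\omega,\theta)$. If $3\nmid e$, then $\omega$ has depth $e/2$ in $k(\omega)$. By Kummer theory so does $a$, contrary to $n\leq0$. Hence $3\mid e$ and $n<0$. Put $\mu=-n$, so that $\beta+\mu=e/2$.

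By Hensel's lemma, the equation $2(c-q)q^2=\tau(c)$ has a root $q\in c(1+\m^\mu)$. This defines a good point $M^*$ with $w=c$ and $q=r$. It has $x=y$, so it has order $2$ on its curve $E_s$. By Lemma~\ref{lem:hom} it is special. If $\omega\notin k$, then $M$ is equivalent to $M^*$ by Proposition~\ref{prop:A}.

So assume that $\omega\in k$, whence $e\geq6$, and that $M$ is not saturated. By Lemma~\ref{lem:sat} and symmetry, at $M$ we have
\begin{equation}\label{eq:unsat}
\chi(p)=\chi(q)=\chi(r),\qquad\delta_L(s/\theta)\geq(e-v(s))/2\quad\text{for } s\in\{p,q,r\}.
\end{equation}
We claim that if $\beta>0$ and $g\in k^*$, then
\begin{equation}\label{eq:depth}
\delta_L(g/\theta)\geq e/2\quad\Longrightarrow\quad\delta_k(g/c)=\mu.
\end{equation}
Indeed, $L/k$ is totally ramified with break $\beta$. We have $v(\theta/c-1)=(e+\mu)/3<e/2$ and $3\nmid e+\mu$. So $\theta/c$ has depth $(e+\mu)/3$ in $L$, and hence so does $g/c$. By \eqref{eq:conductor}, the character $(N_{L/k}(\cdot),g/c)$ of $L^*$ is nontrivial on $1+\m_L^{3e+\beta}$ and trivial on $1+\m_L^{3e+\beta+1}$. The norm maps these groups onto $1+\m^{e+\beta}$ and $1+\m^{e+\beta+1}$ \cite[Ch.~V, \S3]{Ser}. Thus $\delta_k(g/c)=e/2-\beta=\mu$, as claimed.

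Suppose that $\beta<\mu$, and let $s\in\{p,q,r\}$ be a unit. If $\beta>0$, then \eqref{eq:unsat} and \eqref{eq:depth} give $\chi(s)=\chi(c)$. If $\beta=0$ the same holds, since \eqref{eq:unsat} gives $3\mid v(s/c)$. So $A_q=A_r=\chi(c)$ at both $M$ and $M^*$, and these points are equivalent.

Suppose that $\beta\geq\mu$, so that $\mu\leq e/4$ and $\beta\geq2$. We show that $\nu\geq1$. If $\nu=0$, then \eqref{eq:bound} and \eqref{eq:unsat} show that $p/\theta$, $q/\theta$ and $r/\theta$ are cubes modulo $\lambda$ in the ring of integers of $L$. The same then holds for the unit $w/\theta$. So $\delta_k(w/c)=\mu\leq e/4$ by \eqref{eq:depth}. This is impossible, because $w^3\equiv c^3\bmod3$ implies $v(w-c)\geq e/3$.

By Lemma~\ref{lem:qr}(ii), $M$ is now equivalent to some $M_\rho$ with $v(\rho)=1$. At that point $v(q/c)=-1$, so $\delta_k(q/c)=0$, and \eqref{eq:depth} gives $\delta_L(q/\theta)<e/2$. At the primitive multiple of $M_\rho$ the value of $q$ is a unit. So $M_\rho$ is saturated by Lemma~\ref{lem:sat}(iii) and symmetry.
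\end{proof}

\section{Over the integers}\label{sec:global}

Let $K$ be a number field with ring of integers $\sO$. For a place $v\mid3$, let $\m_v$, $\F_v$ and $e_v$ be its maximal ideal, residue field and ramification index over $\Q$.

\begin{thm}\label{thm:main}
Let $a,b\in\sO$ be nonzero, and suppose that $x^3+y^3+bz^3=a$ is soluble in $\sO_v$ for every $v$.

\textup{(a)} If $3\nmid v(a)$ for some finite place $v\nmid3b$, there is no Brauer--Manin obstruction to the existence of a solution in $\sO$.

\smallskip
Suppose from now on that $b=1$.

\textup{(b)} If $\sqrt{-3}\notin K$, there is a Brauer--Manin obstruction if and only if the class $A$ gives one. The same holds for any $K$ if $a\notin K_v^{*3}(1+3\sO_v)$ for some $v\mid3$. In the remaining case, there is an obstruction if and only if the three classes $A$, $(y+z,a)$ and $(x+z,a)$ together give one.

\textup{(c)} The class $A$ gives an obstruction if and only if the following conditions hold.
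\begin{enumerate}
\item The ideal $a\sO$ is the cube of an ideal.
\item There is exactly one place $v\mid3$ with $a\notin K_v^{*3}(1+3\m_v)$.
\item At this place, one of the following holds:
\begin{itemize}
\item $\F_v=\F_9$ and $v(a)=0$;
\item $\F_v=\F_3$; $a=c^3(1+\xi)$ for some $c,\xi\in K_v$ with $v(c)=1$ and $v(\xi)=e_v-1$; and either $K_v=\Q_3(\sqrt{-3})$ or $e_v\in\{6,9,12,\dots\}$.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{proof}
Here $W$ denotes the group of normalised classes over $K$. A family $(M_v)$ of local integral points defines a character $\varphi(B)=\sum_v\inv_vB(M_v)$ of $W$, and we ask whether $\varphi$ can be zero. If $a$ is not a cube in $K_v(\omega,\sqrt[3]b)$, Proposition~\ref{prop:order3} shows that $W[3]$, and hence $W_3$, embeds in $\Br(U_{K_v})$. Every character of $W_3$ then comes from the group $\Gamma_v$ attached to $K_v$ in Section~\ref{sec:local}.

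(a) At the infinite places take the point $(0,0,\sqrt[3]{a/b})$. At the finite places take neutral points, which exist by Proposition~\ref{prop:tame}(i) and Lemma~\ref{lem:good}. Then $\varphi$ vanishes on $W'$. By Proposition~\ref{prop:tame}(ii), we can change the neutral point at the given place so that $\varphi$ also vanishes on $W_3$.

(b) We may assume that $a$ is not a cube in $K$. By (a), we may also assume that $3\mid v(a)$ for every finite $v\nmid3$. Suppose that $\varphi$ vanishes on $W[3]$. We shall modify $(M_v)$ so that $\varphi=0$.

If $a$ is a cube in $K_v$, then $W[3]$ dies over $K_v$. We replace $M_v$ by $(0,0,\sqrt[3]a)$, at which all of $W$ vanishes. At the other places we replace $M_v$ by an equivalent neutral point that is special or saturated, using Propositions~\ref{prop:tame}(iii) and~\ref{prop:wild}. Now $\varphi$ vanishes on $W'$ and on $W[3]$. So its restriction to $W_3$ is three times a character.

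If a saturated point was chosen at some place $v$, this restriction comes from $3\Gamma_v$, and we cancel it by changing $M_v$. Otherwise $\varphi(B)=\sum_v\inv_v(g_v,\kappa_B)$ for some $g_v\in K_v^*$, so $\varphi(B)$ depends only on $\kappa_B$. This character is zero if $\omega\notin K$, and it is a multiple of $\kappa_{A_q}$ if $\omega\in K$. In both cases $\varphi=0$.

By Proposition~\ref{prop:order3}, this proves the first and last assertions. The condition in the second assertion says that $n>0$ at $v$. Lemma~\ref{lem:qr}(i) then lets us cancel $\varphi(A_q)$ and $\varphi(A_r)$ without changing $\varphi(A)$.

(c) By Propositions~\ref{prop:tame} and~\ref{prop:A}, the set $I_v$ of values of $A$ on $\sU(\sO_v)$ is $\{0\}$, $\{\pm\frac13\}$ or $\frac13\Z/\Z$. So $0\notin\sum_vI_v$ exactly when one $I_v$ is $\{\pm\frac13\}$ and all the others are $\{0\}$.

At an infinite place $I_v=\{0\}$. At a finite place $v\nmid3$, the set $I_v$ is $\{0\}$ if $3\mid v(a)$ and is $\frac13\Z/\Z$ otherwise. At a place $v\mid3$, it is $\{0\}$ exactly when $a\in K_v^{*3}(1+3\m_v)$. It is $\{\pm\frac13\}$ exactly when $\inv_vA_0=0$ and (E1) or (E2) holds. In view of \eqref{eq:bound} and condition (2), the cases (E1) and (E2) are the two alternatives in (3). So the three conditions are necessary.

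Conversely, assume them. At every place other than the distinguished one we have $I_v=\{0\}$, so $A_0$ vanishes there by \eqref{eq:sym}. By the reciprocity law, $A_0$ also vanishes at the distinguished place. Hence $I_v=\{\pm\frac13\}$ at that place.
\end{proof}

\begin{cor}
Over any number field, there is no Brauer--Manin obstruction for $x^3+y^3+z^3=a$ unless $a\sO$ is the cube of an ideal. For fixed $K$ and $b$, the $a$ for which $x^3+y^3+bz^3=a$ has an obstruction lie in finitely many classes modulo $K^{*3}$.
\end{cor}

\begin{proof}
If $3\nmid v(a)$ at a finite place $v\nmid3$, apply (a). If this happens at a place $v\mid3$, apply the second assertion of (b), and then (c). The last statement follows from (a), the finiteness of the class group and the unit theorem.
\end{proof}

\section{Remarks, examples and questions}\label{sec:examples}

\begin{rmk}
Theorem~\ref{thm:main} contains \cite[Th.~4.1]{CTW}. For $K=\Q$ and $b=1$, condition (1) forces $a$ to be a cube. For $b=2$, part (a) leaves only the products of a cube with $1,2,3,4,9$ or a multiple of $6$. These have evident solutions, since $6m=(m+1)^3+(m-1)^3-2m^3$.
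\end{rmk}

\subsection{Counterexamples to the integral Hasse principle}

By the arguments for Proposition~\ref{prop:tame}(i), the equation $x^3+y^3+z^3=a$ is soluble at every $v\nmid3$, unless the residue field is $\F_4$ and $a\not\equiv0,1$.

\begin{example}
Let $m\equiv1\bmod18$ and $K=\Q(\sqrt{m^2+1})$. The unit $a=m+\sqrt{m^2+1}$ is a sum of three cubes in every $\sO_v$, but not in $\sO$.

Indeed, $2$ ramifies in $K$ and $3$ is inert. At $3$ we have $a^4\equiv(1+\sqrt2)^4\equiv-1+3\sqrt2\bmod9$, so $a$ has depth $1$ and (E1) holds. The curve $C$ in the proof of Proposition~\ref{prop:A} has at least four points over $\F_9$, so there is a $3$-adic solution. Theorem~\ref{thm:main}(c) applies.

The case $m=1$ is $1+\sqrt2\in\Z[\sqrt2]$. Infinitely many real quadratic fields occur in this way, since the units of a fixed one grow exponentially.
\end{example}

\begin{example}
Let $K=\Q(\sqrt{-3})$. A non-cube that generates the cube of an ideal has the form $a=\omega^{\pm1}c^3$, and it has $n=1$ at the place above $3$. The equation is everywhere locally soluble exactly when $2\sqrt{-3}$ divides $c$. By Theorem~\ref{thm:main}, there is then an obstruction if and only if $3\nmid c$. For instance, $36+12\sqrt{-3}$ is everywhere locally a sum of three cubes, but it is not one in $\Z[\omega]$.
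\end{example}

\begin{example}
The two extra classes in Theorem~\ref{thm:main}(b) cannot be dropped. Let $K=\Q(\sqrt{-3},a)$, where $(a-1)^2=18\sqrt{-3}\,a$. Then $a$ is a unit, congruent to $1$ at the places above $2$. There is a single place $v\mid3$. It has $\F_v=\F_3$, $e_v=4$ and $v(a-1)=5$, so $n=-1$ and $\beta=1$. Thus the equation is everywhere locally soluble, and $A$ gives no obstruction.

The classes $A_q$ and $A_r$ vanish on integral points away from $v$, and $\chi(3)=0$ by reciprocity. A family orthogonal to $A_q$ and $A_r$ would therefore have $\chi(p)=\chi(q)=\chi(r)=0$ at $v$. But at $v$ we have $w\equiv1\bmod\m_v^2$ and $v(pqr)=1$. Say $v(p)=1$. Then $q,r\in1+\m_v$ and $q+r\not\equiv2\bmod\m_v^2$. So $\chi(q)$ or $\chi(r)$ is nonzero.
\end{example}

\begin{example}
Obstructions also occur for $x^3+y^3+2z^3=a$. Let $K=\Q(\sqrt[3]2,\varepsilon)$, where $(\varepsilon-1)^2=2(1+\sqrt[3]2)^5\varepsilon$. Then $\varepsilon$ is a unit. There is a single place $v\mid3$, with $e_v=6$ and $v(\varepsilon-1)=5$. Take $a=\varepsilon c^3$ with $c\in\sO$ and $v(c)=1$.

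At the places above $2$ the number $a$ is a cube, and elsewhere $\sqrt[3]2$ is a unit. So the equation is everywhere locally soluble. By Theorem~\ref{thm:main}(c), the class $A(x,y,\sqrt[3]2\,z)$ gives an obstruction.
\end{example}

\subsection{Existence of integral points}

\begin{questions}
(i) Let $K$ be a number field not containing $\sqrt{-3}$, and let $a\in\sO$ be everywhere locally a sum of three cubes. Is $a$ a sum of three cubes in $\sO$ whenever one of the conditions of Theorem~\ref{thm:main}(c) fails? For $K=\Q$ this is the classical conjecture.

(ii) For general $b$, can transcendental classes obstruct the existence of integral solutions of $x^3+y^3+bz^3=a$ when the algebraic classes do not?
\end{questions}

\end{document}
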